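\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\ps}{\Diamond}
\newcommand{\nc}{\Box}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\dn}{{\downarrow}}
\newcommand{\A}{\mathsf A}
\newcommand{\E}{\mathsf E}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\nd}{\mathrm{node}}
\newcommand{\fire}{\mathtt{fire}}
\newcommand{\born}{\mathtt{born}}

\begin{document}
\title{The dynamic topological $\mu$-calculus:\\ completeness and its exact limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic Topological Logic has a complete axiomatization in a language with two fixed-point operators, the tangled closure and `henceforth'. The first is purely spatial and the second purely temporal. We study the $\mu$-calculus of topological spaces with finitely many continuous maps, where one recursion may pass through both space and time.

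We determine exactly which levels of its alternation hierarchy can be axiomatized. We give a finitary calculus which proves every valid formula of the level $\mu\nu$, and in particular every valid alternation-free formula. Completeness already holds for systems on the rational numbers. At the dual level $\nu\mu$, validity is $\Pi^1_2$-complete even for a single map, and the same is true of the full language.
\end{abstract}

\section{Introduction}

Dynamic Topological Logic ($\mathcal{DTL}$) describes the action of a continuous map on a topological space. It began in \cite{arte} as a logic for hybrid systems, with an interior modality $\nc$ and a next-time modality $f$. Kremer and Mints \cite{kmints} added `henceforth' and raised the problem of axiomatizing the result. Fern\'andez-Duque \cite{source} found a complete system after adding a further operator, the tangled closure.

Both additions are fixed points, and each iterates only one modality. Many properties of dynamical systems require a recursion through both. With one continuous map $f_a$ for each action $a$, the formula
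\[\nu p.\Big(\mathtt{safe}\wedge\nc p\wedge\bigwedge_a f_ap\Big)\]
says that the current point has an open invariant neighborhood of safe points. The formula
\[\mu p.\nc\Big(\mathtt{goal}\vee\bigvee_a f_ap\Big)\]
says that a controller can reach the goal although the state is perturbed before each move, provided that she may choose each time how small the perturbation is. Davoren and Nerode \cite{davoren,dn} proposed topological extensions of the $\mu$-calculus as a general framework for verifying hybrid systems.

In this paper we find out how much of the $\mu$-calculus of continuous maps can be axiomatized. Our main result, Theorem \ref{complete}, is that the axioms of \cite{source} for $\ps$ and $f$, together with transfinite induction on the stages of fixed points, prove all valid formulas of the level $\mu\nu$. This level contains $\mathcal{DTL}$ with the tangle, both formulas above, and all alternation-free formulas, for any finite number of maps. Theorem \ref{hard} shows that validity at the level $\nu\mu$ is $\Pi^1_2$-complete. Every level of the hierarchy is contained in $\mu\nu$ or contains $\nu\mu$, so the two theorems settle all levels. Derivations use an auxiliary language with variables for stages.

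The closest earlier results are the following.
\begin{description}
\item[$\mathcal{DTL}$ with one map.] This logic is undecidable \cite{konev}, recursively enumerable \cite{nondet} and complete for the rationals \cite{metric}. It is axiomatized with the tangle in \cite{source}, and has no finite axiomatization \cite{nonfin}. Over scattered spaces, a version with the Cantor derivative is axiomatized in \cite{untangled}.
\item[The relational $\mu$-calculus.] Kozen's axioms \cite{kozen} were proved complete by Walukiewicz \cite{walu}. There is no topology here, and the logic is decidable.
\item[Spatial fixed points.] The topological $\mu$-calculus is decidable and axiomatized \cite{bbf,gh}. Under the closure semantics it reduces to the tangle \cite{do,gh}.
\item[Spatial fixed points with `next'.] These logics are axiomatized in \cite{dyntangle,fm}. They do not allow a recursion to pass through $f$.
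\end{description}
To our knowledge, it was not known even for alternation-free formulas whether the validities with mixed fixed points are recursively enumerable.

The difficulty is that interior and closure do not commute with increasing unions. An eventuality may have a transfinite rank, and it may be handed from a point to its neighbors again and again. Moreover, a consistent theory only provides a nonstandard order of ranks, which may have infinite descending sequences. We overcome this by always choosing the least rank at which a finite configuration can occur. This rank is monotone in the configuration, configurations are well-quasi-ordered, and a monotone image of a well-quasi-order in a linear order is well-ordered.

Several tools are borrowed. Simulation formulas come from \cite{source}, the use of Kruskal's theorem from \cite{pml,konev}, and the idea of a limit model from \cite{nondet}. Ordinal variables in proofs are due to Dam, Gurov and Sprenger \cite{dg,sd}. Minimizing ranks goes back to Streett and Emerson \cite{se}, and Kozen \cite{kozenfmp} combined ranks with well-quasi-orders. We also use the breakpoint construction of Miyano and Hayashi \cite{mh} and Safra's trees \cite{safra}. The lower bound builds on the encoding of unreliable channels in \cite{konev} and on the technique of restarting an unreliable computation \cite{mayr}.

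Sections \ref{sectop} to \ref{secax} introduce the semantics and the calculus. Sections \ref{secsim} and \ref{secnf} treat simulation formulas and normal forms. Sections \ref{secstates} and \ref{secstep} define finite states and their successors, and Section \ref{secleast} shows how to choose among successors. Section \ref{seclim} turns these choices into a dynamical system, and Section \ref{seccomp} deduces completeness. Section \ref{sechard} proves the lower bound, and Section \ref{secconc} closes with some questions.

\section{Trees and the tangled closure}\label{sectop}

We regard a preorder $\peq$ as a topological space whose open sets are the downward closed sets, and write $\dn w=\{v:v\peq w\}$. A \emph{cluster} is a class of mutually related points. A \emph{tree} is a non-empty finite preorder with a greatest cluster, in which the points above any given point are pairwise comparable.

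\begin{lemm}\label{kruskal}
Trees with labels from a fixed finite set are well-quasi-ordered by the existence of a label-preserving monotone map. Thus every infinite sequence of such trees has an infinite subsequence in which each tree maps to all later ones.
\end{lemm}
\begin{proof}
Label each cluster by the set of labels occurring in it, and apply Kruskal's theorem \cite{kruskal} to the trees of clusters.
\end{proof}

\begin{definition}[tangled closure]
Let $\mathcal S$ be a family of subsets of a space. Its \emph{tangled closure} $\mathcal S^*$ is the largest set $E$ such that $S\cap E$ is dense in $E$ for all $S\in\mathcal S$.
\end{definition}

Thus $\{S\}^*$ is the closure $\overline S$. In a finite preorder, $w\in\mathcal S^*$ iff some cluster in $\dn w$ meets every member of $\mathcal S$. Taking preimages under a continuous open map commutes with the tangled closure: openness lets us pull back a witnessing set $E$, and continuity lets us push one forward.

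\section{The dynamic topological $\mu$-calculus}

Fix a finite non-empty set of \emph{actions}. The language $\mathsf L^\mu$ is given by
\[\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\ps\Gamma\mid f_a\varphi\mid\mu p.\varphi,\]
where $\Gamma$ is a finite non-empty set of formulas, $a$ is an action, and in $\mu p.\varphi$ the variable $p$ occurs only positively. We define $\nu$ as the dual of $\mu$, put $\nc\Gamma=\neg\ps\{\neg\gamma:\gamma\in\Gamma\}$, and omit the braces around singletons. The tangle is definable from $\nu$ and the monadic $\ps$, so taking it as primitive is only a convenience.

\begin{definition}[model]
A \emph{dynamic topological model} is a topological space with a continuous self-map $f_a$ for each action and a set $\val p$ for each variable. Booleans are interpreted as usual,
\[\val{\ps\Gamma}=\{\val\gamma:\gamma\in\Gamma\}^*,\qquad\val{f_a\varphi}=f_a^{-1}\val\varphi,\]
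and $\val{\mu p.\varphi}$ is the least fixed point of the operator defined by $\varphi$. A formula is \emph{valid} if it holds at all points of all models.
\end{definition}

A formula is \emph{spatial} if it contains neither $f_a$ nor $\mu$. A \emph{positive spatial formula} in some given formulas is built from them by $\top,\bot,\wedge,\vee$ and the polyadic $\ps,\nc$. In a finite preorder, $\nc\Gamma$ holds at $w$ iff every cluster in $\dn w$ is contained in $\val\gamma$ for some $\gamma\in\Gamma$.

\begin{definition}[alternation]
Write $\varphi$ in negation normal form, with distinct bound variables, and call these $\mu$-variables or $\nu$-variables according to their binders. Then $\varphi$ is a \emph{$\mu\nu$-formula} if no $\nu$-variable is free in a subformula beginning with $\mu$. It is a \emph{$\nu\mu$-formula} if no $\mu$-variable is free in a subformula beginning with $\nu$. It is \emph{alternation-free} if it is both.
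\end{definition}

These are the levels $\Sigma_2$ and $\Pi_2$ of the usual hierarchy \cite{an}, and negation exchanges them. `Henceforth' is $\nu p.(\varphi\wedge fp)$, so the language of \cite{source} is alternation-free.

\section{The axiomatization}\label{secax}

Derivations take place in a language $\mathsf L^+$ with \emph{stage variables} $\alpha,\beta,\dots$. To the formation rules of $\mathsf L^\mu$ we add:
\begin{itemize}
\item atomic formulas $\alpha<\beta$ and $\alpha=\beta$, and quantifiers $\exists\alpha$;
\item the universal modality $\A$, with dual $\E$;
\item formulas $\mu_i^\alpha\vec p.\vec\varphi$, where $\vec p$ and $\vec\varphi$ are finite tuples of the same length and each $\varphi_j$ is positive in $\vec p$.
\end{itemize}
We abbreviate the last formula by $\mu^\alpha_i$. It denotes the $i$th component of stage $\alpha$ in the simultaneous iteration of $\vec\varphi$, so that $\val{\mu_i^\alpha}=\bigcup_{\beta<\alpha}\val{\varphi_i(\vec\mu^{\,\beta})}$. Stage variables range over the ordinals below the first infinite cardinal exceeding the size of the space.

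The calculus has the following schemes and rules, with the usual provisos against capturing variables.
\begin{description}
\item[Logic.] Classical first-order logic with equality for the stage variables, with modus ponens and generalization.
\item[Space.] $\mathsf{S4}$ for the monadic $\ps$, and
\[\ps\Gamma\to\bigwedge_{\gamma\in\Gamma}\ps(\gamma\wedge\ps\Gamma),\qquad
\nc\Big(\psi\to\bigwedge_{\gamma\in\Gamma}\ps(\gamma\wedge\psi)\Big)\to(\psi\to\ps\Gamma).\]
\item[Time.] Each $f_a$ commutes with $\neg$ and $\wedge$.
\item[Continuity.] $\ps\{f_a\gamma:\gamma\in\Gamma\}\to f_a\ps\Gamma$.
\item[Universal modality.] $\mathsf{S5}$ for $\A$, with necessitation, and $\A\varphi\to\nc\varphi\wedge f_a\varphi$.
\item[Stages.] The relation $<$ is a strict linear order, and
\begin{description}
\item[$\mathsf{Rigid}$] $\alpha<\beta\to\A(\alpha<\beta)$
\item[$\mathsf{Least}$] $\exists\alpha\,\varphi(\alpha)\to\exists\alpha\big(\varphi(\alpha)\wedge\forall\beta{<}\alpha\,\neg\varphi(\beta)\big)$.
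\end{description}
\item[Fixed points.]\
\begin{description}
\item[$\mathsf{Stage}$] $\mu_i^\alpha\leftrightarrow\exists\beta{<}\alpha\,\varphi_i(\vec\mu^{\,\beta})$
\item[$\mathsf{Close}$] $\exists\alpha\,\A\bigwedge_i\big(\varphi_i(\vec\mu^{\,\alpha})\to\mu_i^\alpha\big)$
\item[$\mathsf{Def}$] $\mu p.\varphi\leftrightarrow\exists\alpha\,\mu^\alpha p.\varphi$.
\end{description}
\end{description}
We write $\vdash$ for derivability. Derivations are finite, and the set of axioms is decidable.

\begin{prop}\label{sound}
Every derivable formula is valid.
\end{prop}
\begin{proof}
The axioms for space, time and continuity are those of \cite{source}, and are sound by \cite{dyntangle,kmints}. $\mathsf{Close}$ holds because an increasing sequence of tuples of subsets must stop at one of the available stages. The other axioms and the rules are immediate.
\end{proof}

We shall use the following known result, together with its substitution instances in $\mathsf L^+$.

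\begin{prop}[spatial completeness \cite{tangle,dyntangle}]\label{fmp}
A spatial formula which is valid on all finite preorders is derivable from the axioms for space.
\end{prop}

By unravelling, it is enough to check validity at the top points of trees.

As usual in quantified modal logic, $\exists\alpha\ps\varphi\to\ps\exists\alpha\varphi$ and $\exists\alpha f_a\varphi\to f_a\exists\alpha\varphi$ are derivable, and $\mathsf{S5}$ gives $\E\exists\alpha\varphi\leftrightarrow\exists\alpha\E\varphi$. By $\mathsf{Rigid}$, order constraints between stages can be moved across all modalities.

\begin{lemm}\label{derived}
The following are derivable, where the displayed arguments occur positively.
\begin{enumerate}
\item $\alpha\le\beta\to(\mu_i^\alpha\to\mu_i^\beta)$;
\item $\A\bigwedge_j(\psi_j\to\psi_j')\to(\varphi(\vec\psi)\to\varphi(\vec\psi'))$;
\item $\A\bigwedge_j(\varphi_j(\vec\psi)\to\psi_j)\to(\mu_i^\alpha\to\psi_i)$;
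\item $\mu_i^\alpha\to\varphi_i(\vec\mu^{\,\alpha})$ and $\mu p.\varphi\leftrightarrow\varphi(\mu p.\varphi)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Item 1 follows from $\mathsf{Stage}$. Item 2 is proved by induction on $\varphi$. For a stage of a fixed point, take by $\mathsf{Least}$ the first stage at which the implication fails somewhere for some component; $\mathsf{Stage}$ and the induction hypothesis give a contradiction. Item 3 follows from item 2 by the same argument. The first part of item 4 follows from items 1 and 2. For the second, take $\alpha$ as in $\mathsf{Close}$. Then $\mu^\alpha$ is a fixed point, and it is equivalent to $\mu p.\varphi$ by item 3 and $\mathsf{Def}$.
\end{proof}

In particular, Kozen's fixed-point axiom and induction rule are available.

\section{Simulation formulas}\label{secsim}

\begin{definition}[simulation formula]
Let $W$ be a tree with top cluster $C$ and immediate subtrees $W_1,\dots,W_k$, and let $\ell$ label the points of $W$ by formulas. Put
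\[\Sim(W,\ell)=\ps\Big\{\ell(v)\wedge\bigwedge_{i}\Sim(W_i,\ell):v\in C\Big\}.\]
\end{definition}

By induction on $W$, this formula holds at a point $z$ of a finite preorder iff there is a monotone map $g:W\to\dn z$ such that each $g(v)$ satisfies $\ell(v)$.

\begin{lemm}\label{sim}
The following are derivable.
\begin{enumerate}
\item $\Sim(W,\ell)\to\bigvee_{\ell'}\Sim(W,\ell')$, where each $\ell(v)$ is a finite disjunction and $\ell'$ ranges over the choices of one disjunct at each point;
\item $\Sim(W,\ell)\to\ps(\ell(v)\wedge\Sim(\dn v,\ell))$ for $v\in W$;
\item $\nc\chi\wedge\Sim(W,\ell)\to\Sim(W,\chi\wedge\ell)$;
\item $\Sim(W,\ell)\to\Sim(V,\ell\circ g)$ for any tree $V$ and monotone $g:V\to W$;
\item $\Sim(W,f_a\ell)\to f_a\Sim(W,\ell)$.
\end{enumerate}
\end{lemm}
\begin{proof}
With variables as labels, items 1--4 hold on finite preorders by the description above, so Proposition \ref{fmp} applies. Item 5 follows from the continuity axiom by induction on $W$.
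\end{proof}

If $\mathfrak Y$ is a tree with a valuation of finitely many variables, $\Sim(\mathfrak Y)$ is formed by labelling each point with the conjunction of the variables true there.

\begin{lemm}\label{cover}
For each spatial formula $\chi$ there are finitely many tree models $\mathfrak Y_i$, each satisfying $\chi$ at a top point, such that $\vdash\chi\to\bigvee_i\Sim(\mathfrak Y_i)$.
\end{lemm}
\begin{proof}
Consider all tree models, for the variables of $\chi$, which satisfy $\chi$ at a top point. By Lemma \ref{kruskal}, there are finitely many among them such that each of the others receives a label-preserving monotone map from one of these. Apply Proposition \ref{fmp}.
\end{proof}

\section{Normal forms}\label{secnf}

It is known that the tangle defines all spatial fixed points \cite{do,gh}. We need a version which preserves positivity.

\begin{lemm}\label{elim}
If $\theta$ is a positive spatial formula in $p,\vec r$, then $\mu p.\theta$ and $\nu p.\theta$ are provably equivalent to positive spatial formulas in $\vec r$.
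\end{lemm}
\begin{proof}
By duality we need only treat $\mu$. It suffices to find a positive $\theta'$ defining the least fixed point on finite preorders, since Proposition \ref{fmp} then gives $\theta(\theta')\to\theta'$ and $\nc(\theta(p)\to p)\to(\theta'\to p)$.

Introduce an unknown for each modal subformula of $\theta$. We obtain one equation $p=B$ and equations of the forms $u=\ps\Gamma$ and $u=\nc\Gamma$, where $B$ and the members of each $\Gamma$ are lattice terms. By Beki\'c's principle \cite{an}, the least solution can be found by successive elimination. The least solution of $p=B$ is $B[p/\bot]$, and we substitute it in the other equations.

Next we solve the equations $u_i=\nc\Gamma_i$ ($i\in I$) simultaneously, treating the other unknowns as parameters. The least solution and its approximations consist of open sets. For $J\subseteq I$, let $O_J$ be the intersection of its components with index in $J$. Say that a cluster $C$ \emph{derives} $J$ if $J$ can be listed so that, for each $i\in J$, some member of $\Gamma_i$ holds throughout $C$ when the earlier $u_j$ are read as $\top$ and the remaining $u_j$ as $\bot$. Then $z\in O_J$ iff
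\begin{quote}
each cluster in $\dn z$ derives $J$ or is contained in some $O_{J'}$ with $J'\supsetneq J$.
\end{quote}
For necessity, list $J$ in the order in which the cluster enters the components. For sufficiency, argue by induction on clusters: if all strictly lower clusters are in $O_J$, a cluster deriving $J$ belongs to each listed component in turn.

By downward induction on $J$, the displayed condition on a cluster $C$ is a positive Boolean combination of statements $C\subseteq\val\chi$ with $\chi$ positive spatial. Its conjunctive normal form defines $O_J$ by a conjunction of formulas $\nc\Delta$.

The remaining equations have the form $u=\ps\Gamma(u)$ and keep this form under substitution. The least solution of such an equation is $\ps\Gamma(\bot)$. Indeed, on the open complement of this set it agrees with $\bot$, so $\ps\Gamma(\ps\Gamma(\bot))$ fails there.
\end{proof}

Given a finite set $Q$, take new variables $x_q,y_q$ for $q\in Q$. An \emph{atom} is a formula $f_ax_q$, a formula $f_ay_q$, or a literal in the original variables.

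\begin{prop}\label{nf}
Let $\varphi$ be a $\nu\mu$-formula. There are a finite set $Q$, an element $q_0\in Q$, positive spatial formulas $\delta_q(\vec x,\vec y)$ in the atoms, and formulas $\hat q\in\mathsf L^\mu$ with the following properties. Let $m_q^\alpha$ be the stages of the simultaneous iteration of $\vec\delta$ in $\vec x$, with each $y_q$ replaced by $\hat q$. Then:
\begin{enumerate}
\item $\vdash\varphi\to\hat q_0$ and $\vdash\exists\alpha\,\A\bigwedge_q(\hat q\to m_q^\alpha)$.
\item In any model, if the sets $\vec Z$ are contained in the least fixed point of $\vec\delta(\cdot,\vec Z)$, then $Z_{q_0}\subseteq\val\varphi$.
\end{enumerate}
\end{prop}
\begin{proof}
Work in negation normal form. We first make $\varphi$ \emph{guarded}, meaning that some $f_a$ separates each occurrence of a bound variable from its binder. Proceed from the inside out. Given $\sigma p.\chi$, with $\sigma\in\{\mu,\nu\}$ and $\chi$ guarded, unfold the fixed points of $\chi$ which are not under any $f_a$, outermost first. The result is a positive spatial formula $\theta$ in $p$, other literals, and formulas $f_a\psi$. Rename the occurrences of $p$ outside the latter to $p'$. Kozen's rules give $\sigma p.\chi\leftrightarrow\sigma p.\sigma p'.\theta$, and Lemma \ref{elim} removes $\sigma p'$. These steps never make a $\mu$-variable free in a $\nu$-subformula.

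Assume then that $\varphi$ is guarded, with distinct bound variables. Let $Q$ be its set of subformulas and $q_0=\varphi$. Obtain $\hat q$ from $q$ by recursively replacing its free $\mu$- and $\nu$-variables by the formulas which bind them. Let $\delta$ fix the free literals of $\varphi$ and commute with the spatial connectives, and put
\[\delta_{f_aq}=f_ax_q,\qquad\delta_{\mu p.q}=\delta_q,\qquad\delta_{\nu p.q}=\delta_q[\vec x/\vec y],\qquad\delta_p=\delta_{\sigma p.q},\]
where $\sigma p.q$ binds $p$. Guardedness makes this recursion terminate. Call $q$ a \emph{$\nu$-node} if it is a $\nu$-variable or begins with $\nu$; then $\delta_q$ contains no $x$.

\emph{1.} By unfolding, $\hat q$ is provably equivalent to $\delta_q$ with every $x_{q'}$ and $y_{q'}$ replaced by $\hat q'$. Reason in the calculus, take $\alpha$ as in $\mathsf{Close}$, and write $m_q$ for $m_q^\alpha$. Then $\vec m$ is a fixed point, so $q\mapsto m_q$ commutes with the connectives other than fixed points, and $m_q\leftrightarrow\hat q$ for $\nu$-nodes.

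Let $q^\dagger$ be $q$ with each free $\mu$-variable $p$ replaced by $m_p$ and each free $\nu$-variable $p$ by $\hat p$. We get $q^\dagger\to m_q$ by induction on $q$. For $\mu$, use Lemma \ref{derived}.3. For a $\nu$-node, $q^\dagger=\hat q$, because $\varphi$ is a $\nu\mu$-formula. It follows that $\hat p\to m_p$ for each $\mu$-variable $p$, working inwards from the outermost. Hence $\hat q\to q^\dagger\to m_q$ for every $q$.

\emph{2.} Let $\vec X\supseteq\vec Z$ be the least fixed point. Let $U_q$ be the truth set of $q$ when its outermost $\nu$-nodes $q'$ are read as $X_{q'}$ and each free $\mu$-variable is read, recursively, as the set $U$ of its binding formula. Then $\vec U$ is a fixed point of $\vec\delta(\cdot,\vec Z)$, so $\vec X\subseteq\vec U$. For a subformula $\nu p.q$ we have
\[X_p=X_{\nu p.q}=\delta_q(\vec Z,\vec Z)\subseteq\delta_q(\vec X,\vec Z)=X_q\subseteq U_q.\]
By coinduction, beginning with the innermost such subformulas, $X_{\nu p.q}$ is contained in the truth set of $\nu p.q$ when its free $\nu$-variables $p'$ are read as $X_{p'}$. Therefore $Z_{q_0}\subseteq U_{q_0}\subseteq\val\varphi$.
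\end{proof}

\section{States and plans}\label{secstates}

Until the end of Section \ref{seclim}, fix a $\nu\mu$-formula $\varphi$ with $\nvdash\neg\varphi$, together with the data of Proposition \ref{nf}. Let $\Sigma$ be the set of subformulas of the $\delta_q$, leaving atoms unanalysed. For $\theta\in\Sigma$, obtain $\theta[\beta]$ by replacing each $x_q$ by $m_q^\beta$ and each $y_q$ by $\hat q$. This formula is provably monotone in $\beta$, and
\[\vdash m_q^\alpha\leftrightarrow\exists\beta{<}\alpha\,\delta_q[\beta],\qquad\vdash m_q^\alpha\to\delta_q[\alpha].\]

By Henkin's construction, $\E\varphi$ belongs to a maximal consistent set $\Theta$ of sentences, with new stage constants witnessing its existential statements. Call a formula a \emph{law} if $\A$ of its universal closure is in $\Theta$. The laws include the theorems and the order relations which $\Theta$ asserts between constants, and they are closed under the rules of the calculus. From now on, `$\psi$ implies $\chi$' means that $\psi\to\chi$ is a law.

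A sentence $\psi$ is \emph{realized} if $\E\psi\in\Theta$. Consequences of realized sentences are realized, and a realized disjunction has a realized disjunct. If $\ps\psi$ or $f_a\psi$ is realized, so is $\psi$. If $\exists\alpha\,\psi(\alpha)$ is realized, so is $\psi(c)$ for some constant $c$.

Choose a constant $\infty$ such that each $\hat q$ implies $m_q^\infty$. Let $\Omega$ be the linear order of constants $\le\infty$, modulo equality in $\Theta$. Since $m^\infty_{q_0}$ is realized, $\infty$ is not its least element. The order $\Omega$ need not be well-founded. However, by $\mathsf{Least}$, every non-empty set $\{\vec c\in\Omega^k:\psi(\vec c)\in\Theta\}$ has a lexicographically least element.

\begin{definition}[state]
A \emph{state} $\mathfrak w$ consists of the following.
\begin{enumerate}
\item A tree $W$, a \emph{root} $r$ strictly above $W$, and for each $v\in W\cup\{r\}$ a separate tree $Y_v$ attached strictly below $v$. Together they form a tree $T$. The nodes of $W\cup\{r\}$ are \emph{old} and the others \emph{young}. The top cluster of $W$ is denoted $C$.
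\item A set of \emph{obligations} $(v,q)\in T\times Q$, some of which are \emph{watched}. Obligations on old nodes are called \emph{slots}. Some slots on $W$ may be \emph{flagged}.
\end{enumerate}
A tree $Y_v$ is \emph{trivial} if it has one node and no obligations. The state is \emph{fresh} if all $Y_v$ are trivial and there are no flags.
\end{definition}

The root stands for a point whose orbit we follow, and the other nodes for points arbitrarily close to it. An obligation $(v,q)$ asks for $\delta_q$ to hold at $v$.

Let $\alpha\in\Omega$, and let $\kappa$ assign an element $\kappa_s\in\Omega$ to each slot $s$. Take a variable $\xi_s$ for each slot, subject to the constraints
\[\xi_s\le\kappa_s,\qquad\xi_s<\kappa_s\ \text{ if $s$ is flagged},\qquad\xi_s\le\alpha\ \text{ if $s$ is watched}.\]
Let $c_r$ and $c_W$ be the conjunctions of the constraints for the slots on $r$ and on $W$. For any node $u$ and any old node $v$, put
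\begin{align*}
\ell_\beta(u)&=\bigwedge_{(u,q)\text{ watched}}m_q^\beta\ \wedge\bigwedge_{(u,q)\text{ unwatched}}m_q^\infty,\\
\ell(v)&=\bigwedge_{s=(v,q)}m_q^{\xi_s}\ \wedge\ \exists\beta{<}\alpha\,\Sim(Y_v,\ell_\beta),
\end{align*}
where the conjunctions range over obligations. Finally,
\[\St(\mathfrak w,\alpha,\kappa)=\exists\vec\xi\,\big(c_r\wedge\ell(r)\big)\wedge\ps\exists\vec\xi\,\big(c_W\wedge\Sim(W,\ell)\big).\]
This formula becomes weaker when $\kappa$ increases. The position of its quantifiers matters. Each young tree has one bound $\beta<\alpha$ for all its watched obligations, and a flag records a strict bound which is uniform on each nearby copy of $W$. Both bounds may vary from one copy to another.

If $\mathfrak w$ is fresh and $\kappa$ is constantly $\infty$, then $\St(\mathfrak w,\alpha,\infty)$ is equivalent to
\begin{equation}\label{init}
\exists\beta(\beta<\alpha)\wedge\ell_\alpha(r)\wedge\Sim(W,\ell_\alpha).
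\end{equation}

\begin{definition}[plan]
A \emph{plan} for $\mathfrak w$ gives, for each old $v$, a tree $Y'_v$ and a monotone map $Y_v\to Y'_v$. These determine a tree $T'$ and a monotone map $g:T\to T'$ fixing the old nodes. For each obligation $s=(v,q)$, the plan also gives a set $D^0_s$ of atoms and a valuation $D^1_s$ assigning a set of atoms to each node of $\dn g(v)$.

We say that $s$ \emph{uses} the atom $t$ at $w$ if $w=g(v)$ and $t\in D_s^0$, or if $t\in D^1_s(w)$. A use of the second kind is a \emph{jump}. We require:
\begin{enumerate}
\item Write $\delta_q$ as a lattice term in atoms and formulas beginning with $\ps$ or $\nc$. It is true when the atoms are evaluated by $D^0_s$ and the other constituents are evaluated at $g(v)$ under $D^1_s$.
\item Opposite literals are never used at the same node.
\end{enumerate}
\end{definition}

\begin{definition}[successor]
Given a plan, an action $a$ and $u\in T'$, we define the state $\mathfrak w(a,u)$, apart from its flags. Put an obligation $(w,q)$ on $T'$ whenever some $s$ uses $f_ax_q$ or $f_ay_q$ at $w$. In the case of $f_ax_q$, draw an \emph{edge} from $s$ to $(w,q)$. A new obligation is watched iff it receives an edge from a watched one.

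If $u=r$, this is the successor. Otherwise we \emph{descend} to $u$: keep only $\dn u$, and add a new root with a trivial young tree and with copies of the obligations on $u$, including their incoming edges and watch marks. If $u$ is young, we also declare all nodes of $\dn u$ old, give them trivial young trees, and use no flags. Such a descent is a \emph{renewal}.

An edge is \emph{marked} if its source is flagged, or if its source is on $C$ and it arises from a jump.
\end{definition}

\section{Successors of realized states}\label{secstep}

\begin{prop}\label{step}
Suppose that $\St(\mathfrak w,\alpha,\kappa)$ is realized. There is a plan for $\mathfrak w$ such that the following hold for all $a$ and $u$.
\begin{enumerate}
\item If $u$ is old, one can choose flags and $\kappa'$ so that $\St(\mathfrak w(a,u),\alpha,\kappa')$ is realized and, for every edge $s\to s'$ between slots:
\begin{enumerate}
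\item $\kappa'_{s'}\le\kappa_s$;
\item if $s$ is on the root, then $\kappa'_{s'}<\kappa_s$;
\item if the edge is marked, then either $\kappa'_{s'}<\kappa_s$, or $u=r$ and $s'$ is flagged.
\end{enumerate}
\item If $u$ is young, then for some $\beta<\alpha$ the formula $\ell_\beta(r)\wedge\Sim(W,\ell_\beta)$ of the state $\mathfrak w(a,u)$ is realized.
\end{enumerate}
\end{prop}

\begin{proof}
Replace the variables $\xi_s$ of the root by witnessing constants. We obtain a realized sentence
\begin{equation}\label{star}
\ell(r)\wedge\ps\exists\vec\xi\,\big(c_W\wedge\Sim(W,\ell)\big).
\end{equation}
We shall strengthen its labels and add quantified variables and constraints, keeping it realized. By Lemma \ref{sim}.1, whenever a label implies a finite disjunction under the constraints, we may add one of the disjuncts to that label. By Lemma \ref{sim}.2, no label can be contradictory under the constraints.

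\medskip\noindent\emph{Step 1: the old nodes.}
For a slot $s$ and $\theta\in\Sigma$, put
\[h^0_s(\theta)=\exists\beta{<}\xi_s\,\theta[\beta].\]
For each slot $s=(v,q)$ and each old $w\peq v$, add to $\ell(w)$ either $h^0_s(\theta)$ or its negation, for every $\theta$. In the first case we say that $h^0_s(\theta)$ is \emph{affirmed} at $w$. Since $h^0_s(\delta_q)$ is equivalent to $m_q^{\xi_s}$, it is affirmed at $v$.

For each slot $s=(v,q)$ with $v\in C\cup\{r\}$ we introduce a stage $\eta_s<\xi_s$. The label $\ell(v)$ implies that some $\eta_s<\xi_s$ satisfies $\theta[\eta_s]$ for all $h_s^0(\theta)$ affirmed at $v$: take the largest of finitely many witnesses. If $v=r$, choose a constant $\eta_s$ and add all these formulas to $\ell(r)$.

If $v\in C$, then $\dn v=W$ in the tree $W$, so by Lemma \ref{sim}.2 we may replace $\Sim(W,\ell)$ by $\ps(\ell(v)\wedge\Sim(W,\ell))$. Introduce $\exists\eta_s$ under this new diamond. Those of the formulas $\theta[\eta_s]$ for which $\theta$ has the form $\nc\Gamma$ imply their own interiors, so Lemma \ref{sim}.3 allows us to add them to the label of $v$ inside $\Sim(W,\ell)$. The new diamond is absorbed by the outer one, as $\ps\exists\vec\xi\ps\psi$ implies $\ps\exists\vec\xi\psi$. Thus we return to the form (\ref{star}), with $\eta_s$ among the quantified variables.

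Put $h^1_s(\theta)=\theta[\eta_s]$ for these slots and $h^1_s=h^0_s$ for the others, and decide the formulas $h^1_s(\theta)$ in the labels as before. We have arranged that
\begin{equation}\label{transfer}
\text{if $h^0_s(\nc\Gamma)$ is affirmed at the node of $s$, so is $h^1_s(\nc\Gamma)$.}
\end{equation}
For each family $h=h^i_s$, the following are laws:
\begin{equation}\label{hintikka}
\begin{gathered}
\neg h(\bot),\quad h(\theta\wedge\theta')\to h(\theta)\wedge h(\theta'),\quad h(\theta\vee\theta')\to h(\theta)\vee h(\theta'),\\
h(\nc\Gamma)\to\nc h(\nc\Gamma)\wedge\nc\{h(\theta):\theta\in\Gamma\}.
\end{gathered}
\end{equation}
Suppose that $h(\nc\Gamma)$ is affirmed at $w$. Then it is affirmed at every old node below $w$, by Lemma \ref{sim}.2 and \ref{sim}.3. Also, for each old cluster $K\subseteq\dn w$, some $h(\theta)$ with $\theta\in\Gamma$ is affirmed throughout $K$. Otherwise the labels of $K$ would yield $\ps\{\neg h(\theta):\theta\in\Gamma\}$ together with $\ell(w)$, by Lemma \ref{sim}.2 and \ref{sim}.4 (or directly, if $K=\{r\}$), contradicting (\ref{hintikka}).

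\medskip\noindent\emph{Step 2: the young nodes.}
Take two propositional variables $t^\bullet,t^\circ$ for each atom $t$. For an obligation $s$, obtain $\theta^s$ from $\theta$ by replacing each atom $t$ by $t^\bullet$ if $s$ is watched, and by $t^\circ$ otherwise. Let $\tau_\beta$ be the substitution $t^\bullet\mapsto t[\beta]$, $t^\circ\mapsto t[\infty]$. For an old node $w$, let
\[\chi_w=\bigwedge\{\theta^s:h^i_s(\theta)\text{ is affirmed at }w\}\ \wedge\ \Sim\Big(Y_w,\ u\mapsto\bigwedge_{s=(u,q)}\delta_q^s\Big).\]
Under the constraints, $\ell(w)$ implies $\exists\beta{<}\alpha\,\tau_\beta(\chi_w)$. Indeed, all witnesses belonging to watched slots are below $\alpha$, so we may take the maximum of these and of the witness for $Y_w$. All other witnesses are at most $\infty$.

By Lemma \ref{cover}, we may add to $\ell(w)$ a conjunct
\begin{equation}\label{young}
\exists\beta{<}\alpha\,\tau_\beta(\Sim(\mathfrak Y_w)),
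\end{equation}
where $\mathfrak Y_w$ is a tree model satisfying $\chi_w$ at a top point. Let $Y'_w$ be its underlying tree. The last conjunct of $\chi_w$ gives a monotone $g:Y_w\to Y'_w$ such that $\delta_q^s$ holds at $g(u)$ for every obligation $s=(u,q)$ on $Y_w$.

\medskip\noindent\emph{Step 3: the plan.}
Let $s=(v,q)$ be an obligation. For young $u\peq g(v)$, let $D^1_s(u)$ consist of the atoms $t$ such that $t^s$ is true at $u$. If $v$ is young, put $D^0_s=D^1_s(g(v))$; the first condition on plans then holds by the choice of $g$.

If $v$ is old, let $D^0_s$ consist of the atoms $t$ with $h^0_s(t)$ affirmed at $v$. For old $w\peq v$, let $D^1_s(w)$ consist of those with $h^1_s(t)$ affirmed at $w$. If $h^i_s(\ps\Gamma)$ is affirmed at $w$, then $\ps\Gamma$ holds at $w$ under $D^1_s$, since it holds at a point of the open subset $Y'_w$.

We claim that whenever $h^1_s(\theta)$ is affirmed at $w$, the formula $\theta$ holds at $w$ under $D^1_s$. Use induction on $\theta$ and (\ref{hintikka}). Only $\theta=\nc\Gamma$ remains to be checked. Each old cluster in $\dn w$ is contained in a member of $\Gamma$, by Step 1 and the induction hypothesis. Each young cluster lies in some $Y'_{w'}$ with $w'\peq w$, and $(\nc\Gamma)^s$ is a conjunct of $\chi_{w'}$. This proves the claim.

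Since $h^0_s(\delta_q)$ is affirmed at $v$, the first condition on plans now follows from (\ref{transfer}) and (\ref{hintikka}). For the second, a literal used at a node follows from the label of that node in (\ref{star}) or (\ref{young}), and none of these labels is contradictory.

\medskip\noindent\emph{Step 4: applying an action.}
Fix $a$, and write $\ell',\ell'_\beta,\xi'$ for the labels and variables of $\mathfrak w(a,r)$. Every edge into a slot of this state comes from a slot. For such an edge $e:s\to s'=(w,q)$, put $\zeta_e=\eta_s$ if $s$ is on the root, or if $s$ is on $C$ and $e$ arises from a jump. Put $\zeta_e=\xi_s$ otherwise. Then $\ell(w)$ implies $f_am_q^{\zeta_e}$. If $f_ay_q$ is used at $w$, then $\ell(w)$ implies $f_a\hat q$ and hence $f_am_q^\infty$.

Let $\xi'_{s'}$ be the minimum of $\infty$ and the $\zeta_e$ for the edges into $s'$. By Lemma \ref{sim}.5, (\ref{young}) implies $f_a\exists\beta{<}\alpha\,\Sim(Y'_w,\ell'_\beta)$. Hence $\ell(w)$ implies $f_a\ell'(w)$ for these values of $\xi'$. By the same lemma and continuity, we can move $f_a$ to the front of (\ref{star}). It follows that
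\begin{equation}\label{next}
\ell'(r)\wedge\ps\exists\vec\xi'\,\big(c'\wedge\Sim(W,\ell')\big)
\end{equation}
is realized, where the $\xi'$ of the root are constants and $c'$ records the following bounds, which these constants also satisfy:
\begin{itemize}
\item $\xi'_{s'}\le\infty$, and $\xi'_{s'}\le\alpha$ if $s'$ is watched;
\item $\xi'_{s'}\le b_e$ for each edge $e:s\to s'$, strictly if $e$ is marked. Here $b_e$ is the constant $\eta_s<\kappa_s$ if $s$ is on the root, and $\kappa_s$ otherwise.
\end{itemize}

If $u=r$, let $\kappa'_{s'}$ be the minimum of $\infty$ and the $b_e$, and flag $s'$ if a marked edge attains this minimum. Marked edges start and end below the root, so only slots on $W$ are flagged. Then (\ref{next}) implies the required formula, and (a)--(c) hold.

If $u\ne r$, choose constants for $\vec\xi'$ so that $c'\wedge\Sim(W,\ell')$ is realized. For $u\in W$, let $\kappa'$ consist of these constants, copied also to the new root, and use no flags. Lemma \ref{sim}.2 shows that the required formula is realized, and $c'$ gives (a)--(c). For $u\in Y'_w$, the label $\ell'(w)$ is realized. Hence so is $\Sim(Y'_w,\ell'_\beta)$ for some constant $\beta<\alpha$, and Lemma \ref{sim}.2 gives item 2.
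\end{proof}

\section{Choosing least stages}\label{secleast}

We now apply Proposition \ref{step} repeatedly. The values of $\kappa$ are organized in a Safra tree.

\begin{definition}[record]
A \emph{record} for a state is a finite rooted tree $R$, in the ordinary sense, with a map $\pi$ from the slots to $R$. Its vertices are natural numbers, called \emph{names}. Children are greater than their parents, and every name other than the root of $R$ holds a slot.

Given $\alpha$, a \emph{grading} is a map $\lambda:R\to\Omega$ which gives the root the value $\infty$, gives children smaller values than their parents, and makes $\St(\mathfrak w,\alpha,\lambda\circ\pi)$ realized. Gradings are compared lexicographically, smaller names first.
\end{definition}

We define \emph{histories} $h=(a_1,u_1)\cdots(a_n,u_n)$ recursively. Each has a state $\mathfrak w_h$, a stage $\alpha_h$, and a record which admits a grading. Let $\lambda_h$ be the least grading, and fix a plan as in Proposition \ref{step} for $\kappa=\lambda_h\circ\pi$, with tree $T'_h$ and map $g_h$. The immediate extensions of $h$ are the $h(a,u)$ with $u\in T'_h$, and their states are the successors $\mathfrak w_h(a,u)$. The remaining data are defined as follows.

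\paragraph{The start and renewals.}
The empty history has the fresh state in which $W$ is a singleton and the only obligation is $(r,q_0)$, which is watched. If a renewal produces a state with no watched obligations, we declare all its obligations watched, and call this a \emph{reset}.

At the start and after each renewal, let $\alpha_h$ be the least $\alpha$ for which (\ref{init}) is realized, and let the record have only a root. Such an $\alpha$ exists. At the start $\infty$ will do. By Proposition \ref{step}.2, $\infty$ also works after a reset, and after any other renewal some $\beta$ below the previous stage works. In the last case a watched obligation ensures that $\beta$ is not the least stage.

\paragraph{Other steps.}
Keep $\alpha$, and take the flags and $\kappa'$ from Proposition \ref{step}.1. Call an edge $s\to s'$ between slots \emph{strict} if $\kappa'_{s'}<\kappa_s$. Update the record in three steps.
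\begin{enumerate}
\item Give each name $n$ a new child $n^+$, greater than all names used so far. An edge $s\to s'$ between slots \emph{proposes} $\pi(s)^+$ if it is strict and $\pi(s)$ otherwise. Order the names so that descendants precede ancestors and the subtrees of smaller siblings precede those of larger ones. Place $s'$ at its first proposal, or at the root of $R$ if there is none.
\item Delete each non-root name with no slot in its subtree.
\item Each topmost non-root name holding no slot \emph{flashes}: it takes over the slots of its descendants, which are deleted.
\end{enumerate}
The new record has a grading. Keep the values of $\lambda_h$, and give $n^+$ the largest $\kappa'_{s'}$ among its slots, which is below $\lambda_h(n)$. Then give each flashing name the largest value of its children. Every slot $s'$ receives a value at least $\kappa'_{s'}$, so the state formula is realized. In this grading no surviving name has a larger value than before, and flashing names have strictly smaller values.

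\medskip
A \emph{play} is an infinite sequence whose finite initial segments are histories. A \emph{thread} in a play is an infinite sequence of obligations of consecutive states, joined by edges. It may start at any time.

\begin{lemm}\label{renew}
A play with infinitely many renewals has no thread.
\end{lemm}
\begin{proof}
Suppose that there are only finitely many resets. Then the stages chosen at the later renewals form a sequence $\alpha_0>\alpha_1>\cdots$. Label the old nodes of the corresponding fresh states by their obligations and watch marks. By Lemma \ref{kruskal} there are $i<j$ such that the roots have the same label and $W_i$ maps to $W_j$. By Lemma \ref{sim}.4, formula (\ref{init}) for state $j$ implies (\ref{init}) for state $i$, at the same stage. The minimality of $\alpha_i$ gives $\alpha_i\le\alpha_j$, a contradiction.

So there are infinitely many resets. A thread would become watched at one of them and remain watched, and this would prevent any later reset.
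\end{proof}

\begin{lemm}\label{safra}
In a play with finitely many renewals, a thread of slots has only finitely many strict edges.
\end{lemm}
\begin{proof}
After the last renewal, $\alpha$ is constant and $W$ can only shrink. We may therefore assume that both are constant. In particular the records have bounded size.

First, no name $n$ flashes infinitely often. Otherwise, from some time on, the set of names $\le n$ in the record is constant. The restriction of $\lambda_h$ to these names is then lexicographically non-increasing along the play, and it decreases whenever $n$ flashes. Consider the times just after these flashes. Identifying the roots of the states, there are finitely many possibilities for the slots, their watch marks and flags, and the record up to order-preserving renaming. By Lemma \ref{kruskal}, there are two such times $t<t'$ at which these data agree and each labelled young tree at $t$ maps to the corresponding tree at $t'$. The state formula at $t'$ then implies the one at $t$, for every $\kappa$. So the least grading at $t'$ is, after renaming, a grading at $t$. The renaming fixes the names $\le n$, so this grading is smaller than the least one at $t$, which is absurd.

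Now let $(s_t)$ be a thread of slots with infinitely many strict edges. Let $n$ be a name of maximal depth whose subtree contains $s_t$ for all large $t$. Consider times at which this holds and $n$ no longer flashes. Flashing only moves slots to ancestors, so the chosen proposals for the thread also lie in the subtree of $n$. A strict edge proposes a proper descendant of $n$, so it puts the thread in the subtree of a child of $n$. After this the thread cannot return to $n$, and it can only move to the subtree of a smaller child. It therefore settles in the subtree of one child, contrary to the choice of $n$.
\end{proof}

\section{The limit model}\label{seclim}

\begin{definition}[limit model]
The points of $\mathfrak X$ are the sequences
\[z=\big(h;(v_1,n_1),\dots,(v_k,n_k)\big),\]
where $h$ is a history, $k\ge0$, the $v_1\seq\dots\seq v_k$ are nodes of $T'_h$ other than the root, and $0<n_1<\dots<n_k$ are natural numbers. Put $\nd(z)=v_k$, or $\nd(z)=r$ if $k=0$.

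A base for the topology consists of the sets $B_N(z)$, containing $z$ and all its proper extensions with $n_{k+1}>N$. A variable $p$ is true at $z$ iff the plan at $h$ uses $p$ at $\nd(z)$.

To compute $f_a(z)$, let $u=v_1$ if $k>0$ and $n_1=1$, and let $u=r$ otherwise. Replace $h$ by $h'=h(a,u)$, subtract one from each counter, delete the first pair if its counter is now zero, and apply $g_{h'}$ to the remaining nodes.
\end{definition}

Thus a point with one pair $(v,n)$ follows the node $v$ for $n$ steps, whichever actions are applied, and then becomes the root.

\begin{lemm}\label{space}
The space $\mathfrak X$ is homeomorphic to $\mathbb Q$, each $f_a$ is continuous, and $\nd:B_0(z)\to\dn\nd(z)$ is continuous and open.
\end{lemm}
\begin{proof}
If $z'\ne z$ is in $B_N(z)$, then $B_0(z')\subseteq B_N(z)$. If $z'\notin B_N(z)$, then $B_M(z')$ misses $B_N(z)$ for large $M$. So the $B_N(z)$ form a countable clopen base, and $\bigcap_NB_N(z)=\{z\}$. Every point has extensions with arbitrarily large next counter. The space is thus countable, metrizable and without isolated points, and Sierpi\'nski's theorem applies. The other claims follow from $f_a(B_{N+1}(z))\subseteq B_N(f_a(z))$ and $\nd(B_N(z))=\dn\nd(z)$.
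\end{proof}

A point $z$ with history $h$ \emph{carries} an obligation $(w,q)$ of $\mathfrak w_h$ if $g_h(w)=\nd(z)$. If $s$ uses $f_ax_q$ or $f_ay_q$ at $\nd(z')$, then $f_a(z')$ carries the resulting obligation $s'$; when $f_a$ deletes the only pair of $z'$, we take for $s'$ the copy on the new root.

For $z$ carrying $s$, write $(z,s)\rhd(f_a(z'),s')$ if $s'$ arises in this way from $f_ax_q$, and either $z'=z$ and $f_ax_q\in D_s^0$, or $z'\in B_0(z)$ and $f_ax_q\in D^1_s(\nd(z'))$.

\begin{lemm}\label{wf}
There is no infinite sequence $(z_0,s_0)\rhd(z_1,s_1)\rhd\cdots$.
\end{lemm}
\begin{proof}
Such a sequence determines a play with a thread $(s_t)$. By Lemma \ref{renew}, after discarding an initial segment, there are no renewals and $W$ is constant. Every descent then goes to a node of $C$.

A pair occurring in $z_t$ remains in the later points until its counter runs out, and at that moment the play descends to its node. In the meantime, old nodes are fixed and young nodes stay young. Hence the nodes of all pairs lie in $C$, and each $s_t$ is a slot on $C\cup\{r\}$.

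By Lemma \ref{safra} we may assume that no edge of the thread is strict. By Proposition \ref{step}.1(b), no $s_t$ is on the root, so every $z_t$ contains a pair. Since counters run out, there are infinitely many descents, and pairs are added infinitely often. Adding a pair requires a jump from $C$, so some edge of the thread is marked. By Proposition \ref{step}.1(c), this step is not a descent and the target of the edge is flagged. So the next edge is marked as well. By induction there are no further descents, a contradiction.
\end{proof}

\begin{prop}\label{truth}
The model $\mathfrak X$ satisfies $\varphi$ at some point.
\end{prop}
\begin{proof}
Let $Z_q$ be the set of points carrying an obligation of the form $(w,q)$, and let $\vec X$ be the least fixed point of $\vec\delta(\cdot,\vec Z)$. We show, by induction along $\rhd$, that a point $z$ carrying $s=(w,q)$ lies in $X_q$.

Read $\vec x$ as $\vec X$ and $\vec y$ as $\vec Z$. Every atom of $D^0_s$ holds at $z$, and every atom of $D^1_s(\nd(z'))$ holds at $z'$, for $z'\in B_0(z)$. For literals this is the second condition on plans. For the atoms $f_ay_{q'}$ it is the definition of $\vec Z$, and for the atoms $f_ax_{q'}$ it is the induction hypothesis. By Lemma \ref{space} and positivity, a positive spatial formula true at $\nd(z)$ under $D^1_s$ is true at $z$. The first condition on plans gives $z\in\delta_q(\vec X,\vec Z)=X_q$.

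Thus $\vec Z\subseteq\vec X$. The point with empty history and no pairs is in $Z_{q_0}$, so it satisfies $\varphi$ by Proposition \ref{nf}.2.
\end{proof}

\section{Completeness}\label{seccomp}

\begin{theorem}[completeness]\label{complete}
For a $\mu\nu$-formula $\varphi$, with any finite number of actions, the following are equivalent:
\begin{enumerate}
\item $\vdash\varphi$;
\item $\varphi$ is valid;
\item $\varphi$ is valid on all models based on $\mathbb Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{sound}, we need only show that 3 implies 1. If $\nvdash\varphi$, then $\neg\varphi$ is a consistent $\nu\mu$-formula. By Proposition \ref{truth} and Lemma \ref{space}, it is satisfiable on $\mathbb Q$.
\end{proof}

\begin{cor}
The valid $\mu\nu$-formulas, and the valid alternation-free formulas, form recursively enumerable sets.
\end{cor}

Neither set is decidable, since both contain $\mathcal{DTL}$ as a fragment \cite{konev}. The corollary covers $\mathsf{CTL}$ with the interior operator over several continuous maps. It also covers $\mathsf{PDL}$ with tests, where $\ps$ may be used as an atomic program alongside the maps.

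\section{The dual level}\label{sechard}

We now use a single map $f$. The plan is to simulate a Turing machine by a queue. Continuity prevents the loss of tape cells, but not the insertion of spurious ones. One alternation of fixed points lets us say that the cells are well-ordered, and then each finite initial part of the tape is eventually free of errors.

\subsection{The formulas}

By the normal form theorem, there are a $\Sigma^1_2$-complete set $S$ and relations $R_e^X\subseteq\{(i,j):i<j\}$, uniformly computable from $e$ and $X\in2^\omega$, such that $e\in S$ iff for some $X$ there is no infinite chain $i_0\mathrel{R_e^X}i_1\mathrel{R_e^X}\cdots$.

Given $e$, construct a deterministic machine $M$ with a one-way infinite tape, whose cells hold a read-only bit and a work symbol. Started on the bits $X$, it runs forever and visits every cell. It enumerates $R^X_e$, and for each pair $(i,j)$ it writes a sign $\mathtt{src}$ in cell $i$ and a sign $\mathtt{tgt}$ in cell $j$, and then erases both. These signs are not used otherwise.

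A \emph{configuration} is a word describing a finite initial part of a tape, with exactly one letter carrying the head and state. We add a \emph{new} copy of each letter. A finite nondeterministic automaton, reading and writing one letter in each transition, can accept exactly the following pairs $(u,v)$ of words of equal length.
\begin{description}
\item[Steps.] $u$ is a configuration without new letters, the head is not on its last cell, and $v$ is the next configuration.
\item[Restarts.] $u$ is a configuration in which precisely the last letter is new and the head is on the last cell but one; $v$ is the initial configuration with the same bits and no new letters.
\end{description}
We may assume that there is one initial state, with no incoming transitions, and one final state, with no outgoing transitions, and that transitions reading a new letter end in the final state.

An \emph{instruction} $\iota$ is a transition together with two bits, its \emph{parity} and \emph{color}. An instruction $\iota'$ \emph{follows} $\iota$ if it has the other color and continues the run with the same parity; if $\iota$ ends in the final state, $\iota'$ must instead begin in the initial state with the other parity. A \emph{message} $m$ is a letter with a parity and a color. The message $m_\iota$ has the output letter of $\iota$, the opposite parity and the same color. We say that $\iota$ \emph{accepts} the messages which have its input letter and its parity.

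Regard instructions and messages as propositional variables, and add variables $\fire$ and $\born$. Let $\mathtt{Left}$ be the disjunction of all $\iota\wedge m\wedge\neg\born$ where $\iota$ and $m$ have different parities. Let $\mathtt{Link}$ be the disjunction of all $\iota\wedge m$ where the parities agree, $\iota$ reads a letter with $\mathtt{src}$, and $m$ has a letter with $\mathtt{tgt}$. Put
\[\mathrm{WF}(\psi)=\mu x.\nu y.\Big((\neg\fire\wedge fy)\vee\big(\fire\wedge\nc((\born\to y)\wedge(\psi\to x))\big)\Big).\]
Let $\Psi$ be the conjunction of the following, for all $\iota,m,m'$:
\begin{enumerate}
\item exactly one instruction holds, and
\[\iota\to\nc\iota\wedge f\bigvee\{\iota':\iota'\text{ follows }\iota\}\wedge\ps(m_\iota\wedge\born\wedge\neg\fire);\]
\item $m\wedge\neg\fire\to\nc\neg\fire\wedge f(m\wedge\neg\born)$;
\item $m\wedge\fire\to\nc\neg(m'\wedge\fire)$, if $m,m'$ have different colors;
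\item $\iota\wedge m\to\neg\fire$, if $\iota$ does not accept $m$;
\item $\iota\wedge m\to\fire$, if $\iota$ ends in the final state and has the parity of $m$;
\item $\mu p.\big(fp\vee\bigvee\{\iota:\iota\text{ reads a new letter}\}\big)$;
\item $\mathrm{WF}(\mathtt{Left})\wedge\mathrm{WF}(\mathtt{Link})$.
\end{enumerate}
Finally, let
\[\Phi_e=\bigvee\{\iota:\iota\text{ begins in the initial state}\}\wedge\nu p.(\Psi\wedge\nc p\wedge fp).\]
This is a $\mu\nu$-formula, computable from $e$.

\subsection{Correctness of the reduction}

\begin{lemm}\label{honest}
If $e\in S$, then $\Phi_e$ is satisfiable, both on a preorder and on $\mathbb Q$.
\end{lemm}
\begin{proof}
Choose $X$ such that $R_e^X$ has no infinite chain. Form a sequence of accepting runs, called \emph{rounds}, as follows. Begin with a restart on the first two bits of $X$. Feed each output to the next round, performing steps until the head is on the last cell. Then append a new letter with the next bit of $X$, restart, and continue in the same way. This gives instructions $\iota_0,\iota_1,\dots$, each following the previous one, with infinitely many restarts. For a time $s$, let $s^+$ be the time at the same position in the next round.

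Take the points $(t,s)$ with $s\le t$. Put $(t,s')\peq(t,s)$ iff $s'\ge s$, with no other relations, and $f(t,s)=(t+1,s)$. At $(t,s)$ let $\iota_t$ hold, let $m_{\iota_s}$ hold if $t\le s^+$, let $\born$ hold if $t=s$, and let $\fire$ hold if $t=s^+$. All other variables are false. Conditions 1--6 follow directly.

For 7, give $(t,s)$ as its value the position $i$ of $s$ in its round in the case of $\mathtt{Left}$, and the rank of $i$ in $R^X_e$ in the case of $\mathtt{Link}$. The map $f$ preserves values. Suppose that $(t,s)$ fires. The point $(t,t)$ has the same value. A $\mathtt{Left}$-point below $(t,s)$ comes from an earlier position in the round of $t$. A $\mathtt{Link}$-point below it comes from a position $j$ in the round of $s$ with $i\mathrel{R^X_e}j$. So these points have smaller values, and both formulas hold everywhere by induction on values.

For $\mathbb Q$, take the disjoint union of the spaces $\mathbb Q^{t+1}$, and let $f$ append a zero. Send $(q_0,\dots,q_t)$ to $(t,s)$, where $s$ is the last index with $q_s\ne0$, or $0$ if there is none. This surjection is continuous and open and commutes with $f$. Pulling back the valuation therefore preserves all formulas.
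\end{proof}

\begin{lemm}\label{extract}
If $\Phi_e$ is satisfiable, then $e\in S$.
\end{lemm}
\begin{proof}
The second conjunct of $\Phi_e$ defines an open invariant set. Restricting to it, we may assume that $\Psi$ holds everywhere. The instruction at a point is locally constant, and hence so is the number $d(z)$ of steps until a new letter is read on the orbit of $z$.

For $\psi\in\{\mathtt{Left},\mathtt{Link}\}$, the stages of $\mathrm{WF}(\psi)$ give each point an ordinal rank $\rho_\psi(z)$ with the following properties. If $z$ does not fire, then $\rho_\psi(f(z))\le\rho_\psi(z)$. If $z$ fires, then on some neighborhood of $z$,
\begin{equation}\label{rank}
\text{$\born$ implies }\rho_\psi\le\rho_\psi(z),\qquad\text{$\psi$ implies }\rho_\psi<\rho_\psi(z).
\end{equation}

\medskip\noindent\emph{A run of the queue.}
Write $\langle A_1,\dots,A_k\rangle=\overline{A_1\cap\langle A_2,\dots,A_k\rangle}$, where $\langle\,\rangle$ is the whole space. If $z$ belongs to this set and $U$ is an open neighborhood of $z$, then $z\in\langle U\cap A_1,\dots,U\cap A_k\rangle$. By continuity, also $f(z)\in\langle f(A_1),\dots,f(A_k)\rangle$.

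At time $t$ we have a \emph{queue} $b,b+1,\dots,t-1$ of earlier times, possibly empty. For each $s$ in it we have a set $A^t_s\subseteq\val{m_{\iota_s}\wedge\neg\born}$, and we have a point $z'_t\in\langle A^t_b,\dots,A^t_{t-1}\rangle$. We begin with the empty queue and a point satisfying $\Phi_e$.

Let $\iota_t$ be the instruction at $z'_t$. If the queue is empty, put $z_t=z'_t$. Otherwise choose $z_t\in A^t_b\cap\langle A^t_{b+1},\dots,A^t_{t-1}\rangle$ with the same instruction and the same value of $d$ as $z'_t$. If this point fires, remove $b$ from the queue and put $b^+=t$.

Choose an open neighborhood $U\subseteq\val{\iota_t}$ of $z_t$. If $b$ was removed, we require that (\ref{rank}) hold on $U$ for both ranks, and that no message of the other color fire in $U$, using 3. If the queue is non-empty and $b$ was not removed, we require that nothing fire in $U$, using 2. For each $s$ still in the queue, let $B^t_s$ be the set of non-firing points of $U\cap A^t_s$. Let $B^t_t=U\cap\val{m_{\iota_t}\wedge\born\wedge\neg\fire}$, which is dense in $U$ by 1. Then
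\[z_t\in\langle B^t_{b'},\dots,B^t_t\rangle,\]
where $b',\dots,t$ is the queue with $t$ appended. This is clear if nothing was removed. If $b$ was removed and $b+1<t$, no point of $U\cap A^t_{b+1}$ fires, since colors alternate. By 2 these points lie in the open set $\val{\nc\neg\fire}$, so we may discard the firing points of the later sets too. We put $z'_{t+1}=f(z_t)$ and $A^{t+1}_s=f(B^t_s)$.

Each $\iota_{t+1}$ follows $\iota_t$, and $d$ decreases until it is zero. So time is divided into rounds, each an accepting run, and infinitely many are restarts. By 4, a time $s$ is not removed during its own round. By 5 it is removed during the next, because each $B^t_s$ is non-empty. Thus $s\mapsto s^+$ is a strictly increasing map from each round to the next. By 4, the letter read at $s^+$ is the letter written at $s$.

\medskip\noindent\emph{Ranks.}
Put $\rho_\psi(s)=\rho_\psi(z_{s^+})$. If $s\le t<s^+$, then $z_{s^+}$ is reached from some $z\in B^t_s$ by applying $f$ at non-firing points, so $\rho_\psi(s)\le\rho_\psi(z)$. Applying (\ref{rank}) at a time $t=u^+$, we obtain:
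\begin{enumerate}
\item[(i)] $\rho_\psi(u^+)\le\rho_\psi(u)$;
\item[(ii)] if $s<u^+$ are in the same round, then $\rho_{\mathtt{Left}}(s)<\rho_{\mathtt{Left}}(u)$;
\item[(iii)] if $u<s$ are in the same round, $\iota_u$ writes $\mathtt{src}$ and $\iota_s$ writes $\mathtt{tgt}$, then $\rho_{\mathtt{Link}}(s)<\rho_{\mathtt{Link}}(u)$.
\end{enumerate}

Call a maximal sequence $s,s^+,s^{++},\dots$ a \emph{cell}. Cells are linearly ordered by their positions in any round which both meet. By (i), both ranks are eventually constant along a cell; take these values as its ranks. By (ii), $\rho_{\mathtt{Left}}$ is strictly increasing on cells, so the cells are well-ordered. There are infinitely many, since new letters are read infinitely often and are never written. Let $c_0<c_1<\cdots$ be the first $\omega$ cells. The bit is constant along $c_i$; call it $X(i)$.

Fix $k$. From some round on, $c_0,\dots,c_{k+1}$ occupy the first $k+2$ positions of every round. Consider any later restart. As long as the head is at a position below $k$, the next round cannot be a restart, and its input agrees with the previous output on the first $k+2$ positions. So on these positions the rounds reproduce the computation of $M$ on $X$, until the head reaches position $k$.

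Since $k$ was arbitrary, each $(i,j)\in R^X_e$ is displayed on $c_i$ and $c_j$ in arbitrarily late rounds. By (iii), $\rho_{\mathtt{Link}}(c_j)<\rho_{\mathtt{Link}}(c_i)$. Hence $R^X_e$ has no infinite chain.
\end{proof}

\begin{theorem}\label{hard}
Validity of $\nu\mu$-formulas is $\Pi^1_2$-complete, even with one action, and so is validity for all of $\mathsf L^\mu$. The lower bound also holds over $\mathbb Q$ and over preorders.
\end{theorem}
\begin{proof}
By Lemmas \ref{honest} and \ref{extract}, the $\nu\mu$-formula $\neg\Phi_e$ is valid over any of these classes iff $e\notin S$.

For the upper bound, let $N$ be a transitive model of a sufficiently large finite fragment of $\mathsf{ZFC}$, and take a dynamic topological model in the sense of $N$. Its open sets are a base for a true topology, for which the maps are continuous and the sets in $N$ have the same closures as in $N$. Fixed points, including tangled closures, are reached by iteration along the ordinals of $N$. By induction on formulas, $N$ computes truth sets correctly. By reflection, the L\"owenheim--Skolem theorem and the Mostowski collapse, a formula is therefore satisfiable iff some countable well-founded model of the fragment says that it is. This is a $\Sigma^1_2$ condition.
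\end{proof}

\section{Conclusions and future work}\label{secconc}

Theorems \ref{complete} and \ref{hard} show that a level of the alternation hierarchy has a recursive axiomatization over dynamical systems exactly when it is contained in $\mu\nu$. In particular, the separation of space and time in the fixed points of $\mathcal{DTL}$ is not needed for completeness, and neither is the restriction to one map. They also show that no computable translation into alternation-free formulas preserves validity, although purely spatial fixed points reduce to the tangle.

We leave two questions open. The first is whether the alternation-free validities have a natural calculus whose derivations stay within $\mathsf L^\mu$. Our proof uses stage quantifiers under $\ps$ to express bounds which are only locally uniform, and we do not know how to replace them. The second is whether Theorem \ref{complete} has an analogue for minimal systems, where $\mathcal{DTL}$ is decidable \cite{minimal}. The models of Section \ref{seclim} have no recurrence, so this would need a different construction.

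\end{document}
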